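\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Symmetry groups of Boolean functions: NP-completeness]{Symmetry groups of Boolean functions:\\ odd order, 2-groups and NP-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symmetry groups of Boolean functions, automorphism groups of hypergraphs, relation groups, orbit closed groups, regular set, NP-completeness.}

\begin{document}

\begin{abstract}
We study the problem of deciding which permutation groups are symmetry groups of Boolean functions, that is, \emph{relation groups}. We prove that the problem is NP-hard. For $2$-groups it is NP-complete, and it stays so for transitive $2$-groups. With a graph we associate a $2$-group that is a relation group exactly when the graph is $4$-colorable. In contrast, a group of odd order is a relation group if and only if it contains no $3$-cycle and no $5$-cycle. We also show that the Klein four-group is the only orbit closed $2$-group that is not a relation group.
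\end{abstract}

\maketitle

\section{Introduction}

As abstract groups, the symmetry groups of Boolean functions are subject to no restriction. As permutation groups they are. For instance, a Boolean function invariant under all even permutations of its $n$ variables is invariant under all permutations. So one is led to ask which subgroups of $S_n$ actually occur.

The \emph{symmetry group} of a function $F:\{0,1\}^n\to\{0,\ldots,k-1\}$ consists of the permutations of the variables that leave $F$ unchanged. The groups arising in this way form the class $BGR(k)$, and $BGR$ denotes the union of these classes. The members of $BGR(2)$ are the automorphism groups of hypergraphs, also called \emph{relation groups}. The members of $BGR$ are the \emph{orbit closed} groups of \cite{SV}.

The question was raised by Clote and Kranakis \cite{CK}, who answered it for cyclic groups and gave a logspace test in that case. Kisielewicz \cite{kis} found that the regular Klein four-group $K_4$ lies in $BGR(3)\setminus BGR(2)$. Dalla Volta and Siemons \cite{SV} treated primitive groups. Grech and Kisielewicz treated abelian groups \cite{GK1} and simple groups \cite{GK2}. In each of these classes the answer is a list of exceptions that are easy to recognize. In \cite{GK1} two main open problems of the area are named: to compare $BGR$ with $BGR(2)$, and to characterize $BGR(2)$.

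Our main result concerns the second problem. We show that recognizing relation groups is NP-hard, and NP-complete for $2$-groups (Theorem~\ref{th:np}). Thus, unless $\mathrm{P}=\mathrm{NP}$, the known results have no efficiently testable extension to all groups. The difficulty appears already for groups with orbits of size at most four. It does not come from intransitivity, since it persists for transitive groups. The reduction also shows that a characterization of $BGR(2)$ has to account for the Four Color Theorem, which is equivalent to the statement that certain explicit $2$-groups are relation groups (Theorem~\ref{th:graph}).

Groups of odd order behave in the opposite way, and for them we solve the problem completely: the only obstructions are $3$-cycles and $5$-cycles (Theorem~\ref{th:odd}). To place the problem for $2$-groups in NP, we also settle the first problem of \cite{GK1} for this class. The only $2$-group in $BGR\setminus BGR(2)$ is $K_4$ (Theorem~\ref{th:two}).

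Several ingredients are borrowed. Adding the orbit of a regular set to a relation is the method of \cite{SV}, and treating pairs of bits as colors comes from \cite{GK1}. Lemma~\ref{l:three} is a standard argument on asymmetric colorings (cf.\ \cite{bab}). The groups in Section~\ref{s:dih} are given by parity conditions in the spirit of \cite{CFI}. Section~\ref{s:tr} uses the familiar fact that a code lying between two consecutive Reed--Muller codes is invariant under translations.

Section~\ref{s:pre} fixes the notation. Sections~\ref{s:odd} and~\ref{s:two} construct defining relations for groups of odd order and for $2$-groups. Section~\ref{s:dih} translates our question, for a family of subdirect sums of dihedral groups, into linear algebra, and Section~\ref{s:tr} makes these examples transitive. The theorems are collected in Section~\ref{s:res}, which ends with a correction to \cite{GK2}. No computer calculations are made here, although Section~\ref{s:odd} quotes Seress's classification \cite{ser}, which depends on the classification of finite simple groups.

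\section{Prerequisites}\label{s:pre}

Let $\Omega$ be a set of $n$ points and $G\le Sym(\Omega)$. Permutations act on the right. For a subset $x$, or any other object on which $G$ acts, $x^G$ is its orbit and $G_x$ its stabilizer. A subset $x$ is \emph{regular} in $G$ if $G_x=1$. In algorithmic statements groups are given by generating permutations.

A \emph{relation} is a family $R$ of subsets of $\Omega$, and $\G(R)$ is the group of all permutations preserving $R$. So $BGR(2)$ consists of the groups $\G(R)$. The \emph{orbit closure} $\overline G$ is the group of all permutations $g$ such that $xg\in x^G$ for every $x\subseteq\Omega$. We have $G\in BGR$ if and only if $\overline G=G$.

Adding a fixed point to a relation group gives a relation group. Indeed, $R\cup\{\Omega\}$ has only one member of cardinality $n$, so its symmetry group on $\Omega\cup\{\infty\}$ fixes $\infty$ and acts on $\Omega$ as $\G(R)$.

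We call a subset of $\Omega$ \emph{small} if it has fewer than $n/2$ points.

\begin{Lemma}\label{l:four}
Let $\varphi$ be a coloring of the small sets with four colors, and let $U$ be a possibly empty family of sets of cardinality $n/2$. The permutations preserving both $\varphi$ and $U$ form a relation group.
\end{Lemma}

\begin{proof}
Write the colors as pairs of bits. Let $R$ consist of $U$, the small sets whose first bit is $1$, and the complements of the small sets whose second bit is $1$. Permutations preserve cardinalities and commute with complementation, so $\G(R)$ is the group in question.
\end{proof}

A \emph{binary forest} on $\Omega$ is a union of complete binary trees of pairwise different heights whose leaves are the points of $\Omega$. We identify a node with the set of leaves below it. The Sylow $2$-subgroups of $Sym(\Omega)$ are the automorphism groups of binary forests. Each of them is the symmetry group of the family of all nodes.

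\begin{Lemma}\label{l:three}
If a $2$-group acts on a finite set $Y$, then there is a $3$-coloring of $Y$ whose stabilizer is the kernel of the action.
\end{Lemma}

\begin{proof}
It is enough to show that the leaves of a complete binary tree have three inequivalent $3$-colorings with trivial stabilizer. This is clear for height $0$. In the inductive step, give the two subtrees two of their three colorings. There are three ways to choose them.
\end{proof}

We need two results on regular sets.

\begin{Theorem}[Gluck \cite{glu}, Seress \cite{ser}]\label{th:reg}\
\begin{enumerate}
\item Every permutation group of odd order has a regular set.
\item A primitive group of degree $b$ not containing $A_b$ has a regular set, apart from $43$ exceptions. The exceptions of odd prime power degree $b\ge11$ are $PSL(2,11)$ and $M_{11}$ for $b=11$, $PSL(3,3)$ for $b=13$, $PSL(2,16).2$ and $P\Gamma L(2,16)$ for $b=17$, and $M_{23}$ for $b=23$.
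\end{enumerate}
\end{Theorem}

The six groups named in (ii) have prime degree and consist of even permutations. For the simple ones this is clear. For $b=17$, the Frobenius map has one cycle of length $2$ and three of length $4$.

\section{Groups of odd order}\label{s:odd}

We begin with the obstruction.

\begin{Lemma}\label{l:cyc}
A group $G$ of odd order containing a $3$-cycle or a $5$-cycle is not orbit closed.
\end{Lemma}

\begin{proof}
Let the cycle $c$ act on its support $\Z_b$ as $t\mapsto t+1$. Let $\rho$ act there as $t\mapsto -t$ and fix all other points. For $b\in\{3,5\}$ every subset of $\Z_b$ is fixed by some reflection $t\mapsto a-t$. Hence $x\rho\in x^{\langle c\rangle}$ for all $x\subseteq\Omega$. So $\overline G$ contains the involution $\rho$, while $G$ does not.
\end{proof}

The next lemma prepares the minimal blocks.

\begin{Lemma}\label{l:block}
Let $A$ be a primitive group of odd order on a set $B$ of $b>1$ points. There are an $A$-invariant relation $Q$ on $B$, whose members have three or four points, and a set $w\subseteq B$ with $0<|w|<b/2$, such that one of the following holds.
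\begin{enumerate}
\item $b\in\{3,5\}$, $B=\Z_b$, $A$ is the group of translations, $\G(Q)$ consists of the maps $t\mapsto\pm t+a$, and $w=\{0\}$.
\item $b\ge7$, $w$ is regular in $\G(Q)$, $|w|\ge3$, and $w\notin Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the Feit--Thompson theorem \cite{FT}, $A$ is solvable. So we may assume that $B=\F_q^d$ for an odd prime $q$, and that $A\le AGL(d,q)$ contains the translations. Here $b\ne9$, since the subgroups of odd order in $GL(2,3)$ are $3$-groups and hence reducible.

For $b=3$ take $Q=\varnothing$. For $b=5$ take the triples $\{t-1,t,t+1\}$. In both cases (i) holds.

For $b=7$, the group $A$ lies in the group $F_{21}$ of maps $t\mapsto mt+a$ with $m\in\{1,2,4\}$. The translates of $\{1,2,4\}$ and the translates of $\{3,5,6\}$ form two Fano planes, both preserved by $F_{21}$. Let $Q$ consist of the lines of the first plane and the complements of the lines of the second. The group $PSL(3,2)$ of the first plane is transitive on its $28$ non-collinear triples, and $F_{21}$ is maximal in it. Therefore $\G(Q)=F_{21}$. The only triples with a nontrivial stabilizer in $F_{21}$ are the lines of the two planes, so we may take $w=\{0,1,2\}$.

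For $b\ge11$, let $Q$ consist of the progressions $\{t-s,t,t+s\}$ with $s\ne0$. Then $\G(Q)\ge AGL(d,q)$ is primitive. A pair of points lies in at most three progressions, so $\G(Q)$ does not contain $A_b$. If $b$ is prime, then $\G(Q)$ contains a $(b-1)$-cycle, which is an odd permutation. By Theorem~\ref{th:reg}(ii), $\G(Q)$ has a regular set $w$. Passing to the complement if necessary, we get $|w|<b/2$. Each progression, and each set of at most two points, is fixed by a map $t\mapsto a-t$. Thus $|w|\ge3$ and $w\notin Q$.
\end{proof}

\begin{Proposition}\label{p:odd}
A group $G$ of odd order containing no $3$-cycle and no $5$-cycle is a relation group.
\end{Proposition}

\begin{proof}
We may assume that $G$ is nontrivial and has no fixed points. If $n\le8$, then $G$ is $\langle(1,2,3)(4,5,6)\rangle$, $C_7$ or $F_{21}$. The first two are relation groups by \cite{CK} (see also \cite{GK1}), and the third by the preceding proof. So let $n\ge9$.

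\emph{Step 1: blocks.} On each orbit choose a system of minimal blocks of size greater than one, taking the whole orbit if the action on it is primitive. Let $\mathcal B$ be the set of all these blocks. Apply Lemma~\ref{l:block} to one block in each orbit, and transfer the result to the other blocks by elements of $G$. We obtain relations $Q_B$ and sets $w_B$, for $B\in\mathcal B$, with $Q_Bg=Q_{Bg}$ for all $g\in G$. Call a block \emph{short} if it has three or five points, and \emph{long} otherwise. Short blocks are identified with $\Z_3$ or $\Z_5$. An element of $G$ fixing a short block acts on it as a translation.

No element of $G$ interchanges two blocks, so $G$ preserves a tournament on $\mathcal B$. We choose it so that the arcs between different $G$-orbits follow a fixed linear order of these orbits. A vertex-transitive tournament is strongly connected, so the $G$-orbits on $\mathcal B$ are the strong components. Hence the automorphism group $T$ of the tournament preserves each of them. The order of $T$ is odd, so $T$ has a regular set $\mathcal S\subseteq\mathcal B$. Complementing $\mathcal S$ within one orbit keeps it regular. As the orbits have odd length, we may assume that $\mathcal S$ contains fewer than half of the blocks of each orbit.

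Define $x\subseteq\Omega$ by
$$
x\cap B=\begin{cases} w_B&\text{if } B\notin\mathcal S,\\ B\setminus w_B&\text{if } B\in\mathcal S.\end{cases}
$$
The set $x$ is small. Also, $\mathcal S$ consists exactly of the blocks that have more than half of their points in $x$.

\emph{Step 2: marked sets.} We mark
\begin{itemize}
\item all pairs of points contained in a block;
\item all members of the relations $Q_B$;
\item for each arc $B\to B'$, all triples with two points in $B$ and one in $B'$.
\end{itemize}
These sets are small, as $n\ge9$. Let $E\ge G$ be the group of all permutations preserving the family of marked sets. Then $E$ permutes the blocks, induces on $\mathcal B$ a subgroup of $T$, and permutes the relations $Q_B$ accordingly.

The set $x$ is not marked. If $|\mathcal B|\ge3$, it meets three blocks. If $|\mathcal B|\le2$, then $\mathcal S=\varnothing$, so $x$ meets every block $B$ in $w_B$. Since $|w_B|\ne2$ and $w_B\notin Q_B$, the claim follows.

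\emph{Step 3: the first orbit.} Let $L$ be the stabilizer in $E$ of the family $x^G$, and put $\Sigma=L_x$. Then $L=\Sigma G$. An element of $\Sigma$ preserves $\mathcal S$, so it fixes every block and every set $w_B$. It is therefore trivial on the long blocks, and acts as $t\mapsto\pm t$ on each short block. In particular, $\Sigma$ is an elementary abelian $2$-group.

If $\Sigma=1$, give the marked sets color $1$, the members of $x^G$ color $2$, and all other small sets color $0$. The stabilizer of this coloring is $L=G$, and Lemma~\ref{l:four} applies. So assume that $\Sigma\neq1$.

\emph{Step 4: the second orbit.} Let $V\le E$ be the direct product of the translation groups of the short blocks, written additively. Put $C=G\cap V$. If $\sigma g\in V$ with $\sigma\in\Sigma$ and $g\in G$, then $g$ fixes all blocks. So $g$ acts on the short blocks by translations, which forces $\sigma=1$. Hence $L\cap V=C$. It follows that $\Sigma$ normalizes $C$ and acts on $V/C$.

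This action is faithful. Indeed, suppose that $\sigma$ acts trivially on $V/C$ and as $t\mapsto-t$ on a short block $B$. Let $e$ generate the translations of $B$. Then $-2e=e^\sigma-e\in C$, so $G$ contains a $3$-cycle or a $5$-cycle, contrary to the hypothesis.

Since $V/C$ has odd order, it is a direct sum of subgroups on each of which every element of $\Sigma$ acts as $1$ or as $-1$. Choose $v\in V$ whose image has a nonzero component in each nonzero summand. Then
\begin{equation}\label{e:v}
v^\sigma-v\notin C\quad\text{for all }\sigma\in\Sigma\setminus\{1\}.
\end{equation}
In particular, $v\notin C$.

Suppose that $(xv_1)g=xv_2$, where $v_1,v_2\in V$ and $g\in G$. Then $g$ preserves $\mathcal S$, so it fixes all blocks. It is trivial on the long blocks, so $g\in C$. As $V_x=1$, we get $v_2-v_1=g\in C$.

Consequently, $x'=xv$ does not lie in $x^G$. It is small and unmarked, because $V\le E$. Moreover, for $\sigma\in\Sigma\setminus\{1\}$ we have $x'\sigma=xv^\sigma$, and this set does not lie in $(x')^G$, by \eqref{e:v}. So the stabilizer of $(x')^G$ in $L=\Sigma G$ is $G$.

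Now give the marked sets color $1$, the members of $x^G$ color $2$, the members of $(x')^G$ color $3$, and all other small sets color $0$. The stabilizer of this coloring is $G$, and Lemma~\ref{l:four} completes the proof.
\end{proof}

\section{Orbit closed 2-groups}\label{s:two}

Let $G\le H$. We say that an object $y$ on which $H$ acts is \emph{unsplit} if $y^G=y^H$, or equivalently, $H=H_yG$. The following facts are immediate.

\begin{itemize}
\item[(a)] If $y$ is unsplit and $H_y\le H_z$, then $z$ is unsplit.
\item[(b)] If $y$ is unsplit, then every $G$-orbit in $x^H$ meets $x^{H_y}$. So the number of $G$-orbits in $x^H$ is at most the number of $G_y$-orbits in $x^{H_y}$.
\item[(c)] If the pair $(y,z)$ is unsplit, then $z^{G_y}=z^{H_y}$.
\end{itemize}

Lemma~\ref{l:four} leaves only two colors for the sets of cardinality $n/2$. The next lemma shows that they are enough.

\begin{Lemma}\label{l:mid}
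Let $G\le H\le Sym(\Omega)$ be $2$-groups such that every set of cardinality different from $n/2$ is unsplit. Then every $H$-orbit on subsets contains at most two $G$-orbits.
\end{Lemma}

\begin{proof}
We use induction on $n$. For $n\le2$ there is nothing to prove. Let $n>2$, and let $x$ be a set with $x^G\ne x^H$, so that $|x|=n/2$. If $H$ is intransitive, let $\Delta$ be an orbit meeting $x$. If $H$ is transitive, it has a system of two blocks, and we let $\Delta$ be one of them.

Suppose first that $H$ is transitive and $|x\cap\Delta|\ne n/4$. Let $y$ be the symmetric difference of $x$ and $\Delta$. Then $|y|=n-2|x\cap\Delta|\ne n/2$, so $y$ is unsplit. Each member of $x^{H_y}$ is the symmetric difference of $y$ and one of the two blocks. The claim follows from (b).

In the remaining cases put $y=(\Delta,x\setminus\Delta)$. Let $z\subseteq\Delta$ with $|z|\ne|x\cap\Delta|$. The set $(x\setminus\Delta)\cup z$ is unsplit, and its stabilizer in $H$ fixes $\Delta$. This is clear if $\Delta$ is an orbit. Otherwise $\Delta$ is the only block that does not meet this set in exactly $n/4$ points. By (a), the pair $(y,z)$ is unsplit. Taking $z=\varnothing$, we see that $y$ is unsplit.

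By (c), the groups induced on $\Delta$ by $G_y$ and $H_y$ have the same orbits on the subsets of cardinality different from $|x\cap\Delta|$. By (b), they have different orbits at $x\cap\Delta$, and hence also at $\Delta\setminus x$. This forces $|x\cap\Delta|=|\Delta|/2$. By the induction hypothesis, $x^{H_y}$ contains at most two $G_y$-orbits, and (b) completes the proof.
\end{proof}

\begin{Proposition}\label{p:two}
Every orbit closed $2$-group $G$ other than $K_4$ is a relation group.
\end{Proposition}

\begin{proof}
Let first $n\le4$. After deleting fixed points, the nontrivial $2$-groups are $S_2$, $C_4$, $K_4$, $\langle(1,2)(3,4)\rangle$, $\langle(1,2),(3,4)\rangle$ and the dihedral group of order $8$. The group $C_4$ is not orbit closed, and $S_2$ is a relation group. The last three are the automorphism groups of a path, a single edge and a perfect matching on four vertices. So let $n\ge5$.

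Let $P\ge G$ be the automorphism group of a binary forest. We mark
\begin{itemize}
\item all small nodes that are not roots and have at least two points;
\item the tree consisting of one point, if $n$ is odd;
\item the sets obtained by deleting one point from a node of cardinality $n/2$, if $n$ is a power of $2$.
\end{itemize}
All marked sets are small, and their family has the symmetry group $P$. Indeed, if $n$ is a power of $2$, then $n\ge8$. The marked sets of odd cardinality then determine the two nodes of cardinality $n/2$, and the smaller nodes other than the leaves are marked. If $n$ is not a power of $2$, then all nodes other than the roots are small. Each tree with $2^i\ge4$ leaves is then recognized as the union of the two maximal marked sets of cardinality $2^{i-1}$. The remaining points form the trees with one or two leaves, and the former is marked.

Let $N$ be the normalizer of $G$ in $P$. It acts on the set $Y$ of all $G$-orbits of unmarked small sets. Let $H\ge G$ be the kernel of this action. The unmarked small sets are unsplit for the pair $G\le H$. So are the marked ones, by (a): the one-point tree is fixed by $P$, and every other marked set is fixed by $P_\alpha$ for some point $\alpha$ with $\{\alpha\}$ unmarked. Passing to complements, we see that the hypothesis of Lemma~\ref{l:mid} holds.

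By Lemma~\ref{l:three}, there is a coloring of $Y$ with colors $0,1,2$ whose stabilizer in $N$ is $H$. Give each unmarked small set the color of its orbit, and give the marked sets color $3$. From each $H$-orbit that contains two $G$-orbits choose one of them, and let $U$ be the union of the chosen orbits. By Lemma~\ref{l:four}, the stabilizer $L$ of the coloring and of $U$ is a relation group, and $G\le L\le P$.

Suppose that $L\ne G$. Since $L$ is a $2$-group, some $h\in L\setminus G$ normalizes $G$. This element preserves the coloring of $Y$, so $h\in H$. It preserves $U$ and every $H$-orbit, so it preserves every $G$-orbit on subsets. Thus $h\in\overline G=G$, a contradiction.
\end{proof}

The normalizer also provides short certificates.

\begin{Lemma}\label{l:np}
The problem of deciding whether a given $2$-group $G$ is orbit closed belongs to {\rm NP}.
\end{Lemma}

\begin{proof}
A maximal chain of invariant partitions of an orbit is a $G$-invariant complete binary tree. Joining trees of equal height in pairs, as long as possible, we obtain in polynomial time a binary forest whose group $P$ contains $G$. Since $P$ is a relation group, $\overline G\le P$. Put $N_0=N_P(G)$. As $\overline G$ is a $2$-group, we have $\overline G=G$ if and only if $\overline G\cap N_0=G$.

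Given sets $x_1,\ldots,x_s$, define $N_i=(N_{i-1})_{x_i}\,G$. Since $G$ is normal in $N_{i-1}$, the group $N_i$ is the stabilizer of the orbit $x_i^G$ in $N_{i-1}$. Hence $\overline G\cap N_0\le N_i$ for all $i$, and $N_s=G$ implies that $G$ is orbit closed.

Conversely, if $G$ is orbit closed and $N_{i-1}\ne G$, then some $x_i$ gives $N_i<N_{i-1}$. As $|P|<2^n$, there is a sequence with $s\le n$ and $N_s=G$. It can be verified in polynomial time, because within permutation $2$-groups both normalizers \cite{LRW} and set stabilizers \cite{luks1} are computable in polynomial time.
\end{proof}

\section{Subdirect sums of dihedral groups}\label{s:dih}

Let $I$ be a finite set and $\Omega=I\times\F_2\times\F_2$. Thus $\Omega$ is divided into the \emph{quadruples} $\Omega_i=\{i\}\times\F_2\times\F_2$, and each of them into two \emph{pairs} $\{(i,s,0),(i,s,1)\}$. Let $D$ be the group of all permutations that fix each quadruple and preserve the partition into pairs. It is a direct sum of dihedral groups of order $8$. Its elements have the form
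$$
g:(i,s,t)\mapsto(i,\,s+a_i,\,t+\beta_i(s)),
$$
where $a_i\in\F_2$ and $\beta_i:\F_2\to\F_2$ are arbitrary. Put $b_i=\beta_i(0)+\beta_i(1)$ and $\theta(g)=(a,b)$. Then $\theta$ is a homomorphism of $D$ onto $\F_2^I\times\F_2^I$.

We call the elements of $\F_2^I\times\F_2^I$ \emph{words}, and use the standard scalar product on them. For a subspace $W$ of words, let
$$
G(W)=\theta^{-1}(W^\perp).
$$
A word $(u,v)$ is \emph{disjoint} if $u_iv_i=0$ for all $i\in I$. By $W^\circ$ we denote the subspace spanned by the disjoint words of $W$.

\begin{Lemma}\label{l:orb}
The groups $G(W)\le G(W^\circ)$ have the same orbits on subsets.
\end{Lemma}

\begin{proof}
Let $x\subseteq\Omega$ and $i\in I$. If $x$ contains both or none of the points of some pair in $\Omega_i$, then the transposition of this pair fixes $x$. It has $(a_i,b_i)=(0,1)$. Otherwise $x\cap\Omega_i=\{(i,0,t_0),(i,1,t_1)\}$. Then $x$ is fixed by the permutation $(i,s,t)\mapsto(i,s+1,t+t_0+t_1)$ of $\Omega_i$, which has $(a_i,b_i)=(1,0)$.

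It follows that every word orthogonal to $\theta(D_x)$ is disjoint. Hence $W\cap\theta(D_x)^\perp\subseteq W^\circ$, and so $(W^\circ)^\perp\subseteq\theta(D_x)+W^\perp$. Since $G(W)$ contains the kernel of $\theta$, this means that $G(W^\circ)\subseteq D_x\,G(W)$.
\end{proof}

A group $T\le Sym(I)$ acts on words, and on $\Omega$ through the first coordinate. If $W$ is $T$-invariant, then $T$ normalizes $G(W)$, and $G(W)T\cap D=G(W)$.

\begin{Proposition}\label{p:dih}
Let $|I|\ge5$, let $T$ be the automorphism group of a graph $\Delta$ on $I$, and let $W$ be a $T$-invariant subspace of words. Put $G=G(W)T$. If $W^\circ=W$, then $G\in BGR(2)$. Otherwise $G\notin BGR$.
\end{Proposition}

\begin{proof}
If $W^\circ\ne W$, then $G(W^\circ)$ is not contained in $G$. By Lemma~\ref{l:orb} it is contained in $\overline G$, so $G\notin BGR$.

Assume that $W^\circ=W$. Let $R_0$ consist of the complements of the pairs, of the quadruples, and of the sets $\Omega_i\cup\Omega_j$ for the edges $ij$ of $\Delta$. Then $\G(R_0)=DT$. Since $n\ge20$, all members of $R_0$ have more than $n/2$ points.

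For a disjoint word $w=(u,v)$, let $X_w$ be the family of all sets $x$ such that $x\cap\Omega_i$ is
\begin{itemize}
\item a single point $(i,s_i,t)$, if $u_i=1$;
\item a set of the form $\{(i,0,t_i),(i,1,t_i')\}$, if $v_i=1$;
\item empty, if $u_i=v_i=0$.
\end{itemize}
The families $X_w$ are $D$-invariant and pairwise disjoint. For $x\in X_w$ put
$$
\lambda(x)=\sum_{u_i=1}s_i+\sum_{v_i=1}(t_i+t_i').
$$
The function $\lambda$ is $T$-invariant, it vanishes somewhere on each $X_w$, and
\begin{equation}\label{e:l}
\lambda(xg)=\lambda(x)+w\cdot\theta(g)\qquad(x\in X_w,\ g\in D).
\end{equation}
Let $R_1$ consist of all sets $x$ with $\lambda(x)=0$ that lie in $X_w$ for some disjoint $w\in W$. These sets have at most $n/2$ points. Hence $\G(R_0\cup R_1)$ is the stabilizer of $R_1$ in $DT$.

The group $T$ preserves $R_1$. By \eqref{e:l}, an element $g\in D$ preserves $R_1$ if and only if $\theta(g)$ is orthogonal to all disjoint words of $W$. This says that $g\in G(W^\circ)=G(W)$. Thus $\G(R_0\cup R_1)=G$.
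\end{proof}

Now let $\Gamma=(V,E)$ be a graph, and take $I=E$. We regard a word as a map $E\to\F_2^2$. For $c:V\to\F_2^2$ and $\varepsilon\in\F_2$, let $w_{c,\varepsilon}$ be the word whose value on an edge $pq$ is
$$
c(p)+c(q)+(\varepsilon,\varepsilon).
$$
These words form a subspace $W_\Gamma$. We put $G_\Gamma=G(W_\Gamma)$.

The group $G_\Gamma$ has a direct description. Regard the two components of $\theta(g)=(a,b)$ as sets of edges. Then $g\in G_\Gamma$ if and only if each of $a$ and $b$ has even degree at every vertex, and $|a|+|b|$ is even.

\begin{Lemma}\label{l:col}
$W_\Gamma^\circ=W_\Gamma$ if and only if $\Gamma$ is $4$-colorable.
\end{Lemma}

\begin{proof}
Let $W_0$ be the subspace of the words $w_{c,0}$. It is spanned by those for which $c$ takes values in $\F_2\times0$ or in $0\times\F_2$. These words are disjoint, so $W_0\subseteq W_\Gamma^\circ$.

The word $w_{c,1}$ is disjoint if and only if it never takes the value $(1,1)$, that is, if and only if $c$ is a proper coloring. If such a $c$ exists, then $W_\Gamma$ is spanned by $W_0$ and $w_{c,1}$, so $W_\Gamma^\circ=W_\Gamma$. If not, then $W_\Gamma^\circ=W_0$. In this case $W_0\ne W_\Gamma$, for otherwise some $w_{c,1}$ would be the zero word, which is disjoint.
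\end{proof}

\section{Transitive 2-groups}\label{s:tr}

To obtain transitive groups from Proposition~\ref{p:dih}, we need subspaces invariant under a transitive group $T$. We show that this restriction costs only a polynomial increase in size.

\begin{Proposition}\label{p:tr}
Given a subspace $W\le\F_2^E\times\F_2^E$, one can construct in polynomial time a transitive $2$-group that belongs to $BGR(2)$ if $W^\circ=W$, and does not belong to $BGR$ otherwise.
\end{Proposition}

\begin{proof}
Let $r\ge2$ be least with $\binom{2r}{r}\ge|E|$. Choose distinct $r$-element sets $S_e\subseteq\{1,\ldots,2r\}$ for $e\in E$. Let $I=\F_2^{4r}$, with coordinates $\xi_1,\ldots,\xi_{2r},\eta_1,\ldots,\eta_{2r}$. The cardinality of $I$ is polynomial in $|E|$.

We identify $\F_2^I$ with the space of multilinear polynomials in these coordinates, multiplied as functions on $I$. A word $(f,h)$ is then disjoint if and only if $fh=0$. Put
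$$
A_e=\prod_{j\in S_e}\xi_j\eta_j,\qquad B_e=\prod_{j\notin S_e}(1+\xi_j).
$$
These polynomials have degrees $2r$ and $r$. Let $\widetilde W$ consist of the words
\begin{equation}\label{e:w}
\Big(\sum_e u_eA_e+f,\ \sum_e v_eB_e+h\Big),\qquad (u,v)\in W,\quad \deg f<2r,\quad \deg h<r.
\end{equation}
The $A_e$ have distinct leading monomials, and so do the $B_e$. Hence the word \eqref{e:w} determines $(u,v)$, and we get a linear map $\pi$ of $\widetilde W$ onto $W$. Its kernel is spanned by the disjoint words $(f,0)$ and $(0,h)$, so it lies in $\widetilde W^\circ$.

If $e\ne e'$, there is $j\in S_e\setminus S_{e'}$. Then $A_eB_{e'}$ has the factor $\xi_j(1+\xi_j)$, and so it is zero. On the other hand, $A_eB_e$ has degree $3r$, with leading monomial $\xi_1\cdots\xi_{2r}\prod_{j\in S_e}\eta_j$. These monomials are distinct for distinct $e$. The product of the two components of \eqref{e:w} equals
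$$
\sum_e u_ev_e\,A_eB_e+(\text{terms of degree less than }3r),
$$
and the second summand is absent when $f=h=0$. So if the word \eqref{e:w} is disjoint, then $(u,v)$ is disjoint. Conversely, if $(u,v)\in W$ is disjoint, then so is the word \eqref{e:w} with $f=h=0$. Therefore $\pi(\widetilde W^\circ)=W^\circ$. It follows that
$$
\widetilde W^\circ=\widetilde W\quad\text{if and only if}\quad W^\circ=W.
$$

Let $T$ be the group of translations of $I$. A translation does not change the homogeneous part of highest degree of a polynomial, so $\widetilde W$ is $T$-invariant. By a theorem of Imrich \cite{imr}, the regular elementary abelian group of order $2^d$ is the full automorphism group of a graph whenever $d\ge5$. Hence Proposition~\ref{p:dih} applies to the $2$-group $G=G(\widetilde W)T$. Generators of $G$ are found by linear algebra.

It remains to check that $G$ is transitive. The group $T$ is transitive on the quadruples, and the kernel of $\theta$ is transitive on each pair. The indicator function $\delta_i$ of a point $i\in I$ has degree $4r$, so $(\delta_i,0)\notin\widetilde W$. Thus $\widetilde W^\perp$ contains a word $(a,b)$ with $a_i=1$. This means that some element of $G$ interchanges the two pairs of $\Omega_i$.
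\end{proof}

\section{Results}\label{s:res}

We can now state the theorems. The first is the combination of Lemma~\ref{l:cyc} and Proposition~\ref{p:odd}.

\begin{Theorem}\label{th:odd}
For a permutation group $G$ of odd order the following are equivalent:
\begin{enumerate}
\item $G\in BGR(2)$;
\item $G\in BGR$;
\item $G$ contains no $3$-cycle and no $5$-cycle.
\end{enumerate}
\end{Theorem}

Condition (iii) can be checked by $O(n^5)$ membership tests, hence in polynomial time. The second theorem follows from Proposition~\ref{p:two} and the fact that $K_4\in BGR(3)\setminus BGR(2)$ \cite{kis}.

\begin{Theorem}\label{th:two}
The regular Klein four-group is the only $2$-group that belongs to $BGR$ but not to $BGR(2)$.
\end{Theorem}

Among $2$-groups, however, being orbit closed is a hard condition.

\begin{Theorem}\label{th:graph}
Let $\Gamma$ be a graph with at least six edges. If $\Gamma$ is $4$-colorable, then $G_\Gamma\in BGR(2)$. Otherwise $G_\Gamma\notin BGR$.
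\end{Theorem}

\begin{proof}
On every set of at least six points there is a graph with no nontrivial automorphism. Apply Proposition~\ref{p:dih} with $T=1$, and then Lemma~\ref{l:col}.
\end{proof}

In particular, the Four Color Theorem is equivalent to the assertion that $G_\Gamma$ is the symmetry group of a Boolean function for every planar graph $\Gamma$ with at least six edges. We come to the main result.

\begin{Theorem}\label{th:np}
Let $\mathcal C$ be the class $BGR$, or one of the classes $BGR(k)$ with $k\ge2$. Deciding whether a given permutation group belongs to $\mathcal C$ is {\rm NP}-hard. The problem is {\rm NP}-complete for $2$-groups, and it remains so for
\begin{enumerate}
\item $2$-groups all of whose orbits have at most four points;
\item transitive $2$-groups.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem~\ref{th:two}, a $2$-group other than $K_4$ belongs to $\mathcal C$ if and only if it is orbit closed. So the problem for $2$-groups is in NP, by Lemma~\ref{l:np}.

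Deciding whether a graph $\Gamma$ is $4$-colorable is NP-complete \cite{GJ}, and generators of $G_\Gamma$ can be computed in polynomial time. Since $BGR(2)\subseteq\mathcal C\subseteq BGR$, Theorem~\ref{th:graph} gives (i). For (ii), apply Proposition~\ref{p:tr} to $W_\Gamma$ and use Lemma~\ref{l:col}.
\end{proof}

Consequently, unless $\mathrm{NP}=\mathrm{coNP}$, the groups outside $BGR(2)$ cannot be described by obstructions that are verifiable in polynomial time, as they are in Theorem~\ref{th:odd}. Moreover, $G_\Gamma$ has degree $4|E|$. So under the Exponential Time Hypothesis \cite{IPZ} none of the problems in Theorem~\ref{th:np} can be solved for all groups of degree $n$ in time $2^{o(n)}$. For $BGR$ this bound is tight, since $\overline G$ can be computed in time $2^{O(n)}$ with Luks's algorithm for hypergraphs \cite{luks2}. We have not determined whether the problem for arbitrary permutation groups belongs to NP.

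\medskip
\emph{Remark.} The description of simple relation groups in \cite[Theorem~6.1]{GK2} needs a further exception, namely $G=PSL(2,7)$ acting on the projective line. This group is $3$-homogeneous, so a defining relation can be nontrivial only on $4$-element sets.

On these sets $PGL(2,7)$ has two orbits, of lengths $42$ and $28$, with stabilizers dihedral of order $8$ and $A_4$, respectively. The first is a single $G$-orbit, since $t\mapsto-t$ fixes $\{0,\infty,1,-1\}$ and lies outside $G$. The second splits into two $G$-orbits of length $14$. Each of these is a Steiner system $S(3,4,8)$, with automorphism group $AGL(3,2)$.

Every proper nonempty union of the three $G$-orbits is a single orbit or the complement of one. So it is preserved by a group larger than $G$, and $G\notin BGR(2)$. On the other hand, the three orbits together are preserved only by $G$, so $G\in BGR(3)$. Nothing in this paper depends on the theorem in question.

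\end{document}
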